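# A short proof of the Hertling conjecture for plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Brélivet's theorem: Hertling's bound for the variance of the spectrum holds for every isolated plane curve singularity, with equality exactly in the semi-quasi-homogeneous case. Dedekind reciprocity computes the variance on the resolution graph. For a suitable root of this graph, the gap to the bound becomes a sum of one non-negative term per edge. This also gives the gap as an explicit positive combination of the edge determinants of the Eisenbud–Neumann diagram.

**Résumé.** Nous donnons une preuve courte du théorème de Brélivet sur la variance du spectre d'un germe de courbe plane, cas d'égalité compris. Elle repose sur la réciprocité de Dedekind et sur le choix d'une racine du graphe de résolution.

**Contents**

1. Introduction
2. The spectrum of a resolution graph
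3. The sum of the squares of the spectral values
4. The choice of a root
5. The largest spectral value
6. The variance formula and Hertling's inequality

## 1. Introduction

Steenbrink [St] attached to an isolated hypersurface singularity $f:(\mathbb C^{n+1},0)\to(\mathbb C,0)$ with Milnor number $\mu$ its spectrum. This is a family of rational numbers $-1<\alpha_1\le\dots\le\alpha_\mu<n$ with $\alpha_i+\alpha_{\mu+1-i}=n-1$. Its variance is
$$V=\frac1\mu\sum_{i=1}^{\mu}\Big(\alpha_i-\frac{n-1}2\Big)^2 .$$
In 2000 Hertling [H] put forward the following bound.

**Conjecture 1.1.** $V\le(\alpha_\mu-\alpha_1)/12$.

Equality holds for quasi-homogeneous germs, by Hertling [H] and Dimca [Di]. M. Saito [S2] proved the bound for irreducible plane curves. Brélivet proved it for convenient Newton non-degenerate curves in [B1], and for all plane curves in [B2]. Becerra, Katzarkov and Lupercio have recently disproved it in four variables [BKL1]. See also [JKSY], and [BKL2], which reports further counterexamples due to Ma.

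For curves, put $S=\sum\alpha_i^2$, so that the bound reads $6S\le\mu\alpha_\mu$. The main theorem of [B2] writes $6S-\mu\alpha_\mu$ as a combination, with negative coefficients, of the edge determinants of the Eisenbud–Neumann diagram. The proof there, which is the only one we know, first modifies the diagram to locate $\alpha_\mu$. It then decomposes the diagram into a signed sum of Newton polygons, applies [B1] to each polygon and estimates the differences.

We prove the same theorem and its equality case directly on the resolution graph (Theorem 6.4 and Corollary 6.5). No special case of the conjecture is assumed, no decomposition into polygons is needed, and one formula serves for all edges. Besides elementary facts on blow-ups, we use the formula for the spectrum from which [B2] also starts, A'Campo's formula for $\mu$, and Dedekind reciprocity.

Section 2 fixes the notation and recalls the first two of these formulas.

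Section 3 computes $S$. Dedekind sums were used in a similar way for signatures by Némethi [N] and by Borodzik and Sosnowska [BS]. A resolution formula for the second moment in any dimension is given in [BKL2, §4].

Section 4 chooses the root, using the determinant calculus of Eisenbud and Neumann [EN]. The monotonicity obtained there is a form of a theorem of Veys [Ve].

Section 5 reads off $\alpha_\mu$ at the root. This result is known (see [Va], [S1] and [B2, §6]). We give full proofs in both sections.

Section 6 contains the main point: two summations by parts turn the formula of Section 3 into a sum of non-negative terms.

## 2. The spectrum of a resolution graph

Let $f:(\mathbb C^2,0)\to(\mathbb C,0)$ have an isolated singularity. If $\mu=1$, then $f=xy$ in suitable coordinates and the spectrum is $\{0\}$, so Theorem 6.4 and Corollary 6.5 are trivial. We assume $\mu>1$ from now on.

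Let $\pi$ be the minimal embedded resolution of $f$. Its dual graph is a tree. The set $I$ of *vertices* indexes the exceptional curves, and the set $A$ of *arrows* indexes the branches of the strict transform $C$. We write $j\sim k$ for adjacent elements of $I\cup A$. Edges ending at arrows count as edges.

For $j\in I\cup A$, let $D_j$ be the corresponding curve. Let $N_j$ and $\nu_j-1$ be the orders of $\pi^*f$ and $\pi^*(dx\wedge dy)$ along $D_j$, and put
$$\theta_j=\nu_j/N_j .$$
For an arrow, $N_j=\nu_j=1$. For a vertex $j$, let $b_j=-D_j^2$, and let $\delta_j$ be the number of its neighbours, arrows included. We call $j$ a *rupture vertex* if $\delta_j\ge3$. By minimality, all other vertices have $b_j\ge2$.

The relation $\operatorname{div}(\pi^*f)\cdot D_j=0$ and adjunction give, for $j\in I$,
$$b_jN_j=\sum_{k\sim j}N_k,\qquad b_j\nu_j=2-\delta_j+\sum_{k\sim j}\nu_k. \tag{1}$$
Eliminating $b_j$, we get
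$$\sum_{k\sim j}N_k(\theta_k-\theta_j)=\delta_j-2. \tag{2}$$
A'Campo's formula [AC] is
$$\mu-1=\sum_{j\in I}(\delta_j-2)N_j. \tag{3}$$
Multiply (2) by $N_j$ and sum over $I$. The edges between vertices cancel, leaving $\mu-1=\sum_{a\in A,\ j\sim a}N_j(1-\theta_j)$. Hence
$$\min_j\theta_j<1. \tag{4}$$

We write $\{u\}$ for the fractional part of $u$.

**Theorem 2.1** ([St], [SSS]). *For $0<t<1$, let $I_t$ be the set of vertices $j$ with $tN_j\in\mathbb Z$, and let $e_t$ be the number of edges with both ends in $I_t$. Each of $t-1$ and $1-t$ occurs in the spectrum with multiplicity*
$$n_t=e_t+\sum_{j\in I_t}\Big(-1+\sum_{k\sim j}\{tN_k\}\Big).$$

This is the formula for the spectral pairs recalled in [B2, §2], written on the resolution graph and with the weights forgotten.

## 3. The sum of the squares of the spectral values

Put $((u))=\{u\}-\frac12$ for $u\notin\mathbb Z$, and $((u))=0$ for $u\in\mathbb Z$. For positive integers $a,b$, the Dedekind sum
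$$s(a,b)=\sum_{0<h<b}((h/b))\,((ha/b))$$
depends only on $a/b$. The reciprocity law [RG] therefore reads
$$12\big(s(a,b)+s(b,a)\big)=\frac ab+\frac ba+\frac{\gcd(a,b)^2}{ab}-3 .$$

**Proposition 3.1.** *Let $G$ be the sum of $\gcd(N_j,N_k)^2/(N_jN_k)$ over all edges $jk$. Then*
$$\mu-6S=\sum_{j\in I}(\delta_j-2)\Big(\nu_j-\frac1{N_j}\Big)+G .$$

**Proof.** Share each edge counted by $e_t$ equally between its two ends. This gives
$$n_t=\sum_{j\in I_t}\Big(\frac{\delta_j-2}2+\sum_{k\sim j}((tN_k))\Big).$$
Fix $j$, and let $t$ run through the numbers $h/N_j$ with $0<h<N_j$. Then
$$6\sum_t(1-t)^2=2N_j-3+\frac1{N_j},\qquad \sum_t(1-t)^2((tN_k))=-s(N_k,N_j).$$
The second equality holds because $(1-t)^2+((t))$ is even under $t\mapsto1-t$, while $((tN_k))$ is odd. Since $S=2\sum_tn_t(1-t)^2$, we obtain
$$6S=\sum_{j\in I}(\delta_j-2)\Big(2N_j-3+\frac1{N_j}\Big)-12\sum_{j\in I}\sum_{k\sim j}s(N_k,N_j).$$

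As $s(a,1)=0$, we may let $j$ run through $I\cup A$ in the last sum and apply reciprocity on each of the $|I|+|A|-1$ edges. Put $Z=\sum_{j\in I}N_jD_j$, so that $C\cdot D_j=-Z\cdot D_j$ for $j\in I$. By (1), the ratios $N_k/N_j$ add up to $\sum b_j+C\cdot Z=\sum b_j-Z^2$. Using (3) and $\sum_{j\in I}(\delta_j-2)=|A|-2$, we find
$$6S=2\mu+1+\sum_{j\in I}\frac{\delta_j-2}{N_j}-G-\Big(\sum_{j\in I}(b_j-3)-Z^2\Big). \tag{5}$$

Let $D=\sum_{j\in I}D_j$ and $L=\sum_{j\in I}\nu_jD_j=K+D$, where $K$ is the relative canonical divisor. Each blow-up lowers $K^2$ by one, and $D$ is a tree of rational curves. Hence
$$L^2=K^2+K\cdot D+(K+D)\cdot D=-|I|+\sum_{j\in I}(b_j-2)-2 .$$
So the bracket in (5) equals $2+L^2-Z^2$. By (1) we have $(L-Z)\cdot D_j=\delta_j-2$, whence
$$L^2-Z^2=\sum_{j\in I}(\delta_j-2)(\nu_j+N_j)=\sum_{j\in I}(\delta_j-2)\nu_j+\mu-1 .$$
Substituting in (5) gives the result. ∎

## 4. The choice of a root

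Take a vertex $o$ as root. Every other $j\in I\cup A$ has a predecessor $j^-$. We write $j\to k$ when $k^-=j$, and call $k$ a successor of $j$. Let $T_j\subset I$ consist of the vertices among $j$ and its descendants, and put
$$d_j=\det(-D_k\cdot D_l)_{k,l\in T_j}.$$
This is a positive integer. It equals $1$ for an arrow, where $T_j$ is empty. Also $d_o=1$, because the exceptional curves of a composition of point blow-ups span a unimodular lattice.

Put $c_j=\prod_{j\to k}d_k$ for a vertex, and $c_j=0$ for an arrow. Expanding the determinant at a vertex $j$ gives
$$\frac{d_j}{c_j}=b_j-\sum_{j\to k}\frac{c_k}{d_k}. \tag{6}$$

**Definition 4.1.** The root $o$ is *admissible* if it has at most two successors $k$ with $d_k>1$, and every other vertex has at most one.

**Lemma 4.2.** *The vertex created by the first blow-up is admissible.*

**Proof.** When a curve $D_j$ is created, it meets at most two older exceptional curves. So at most two components of $I\setminus\{j\}$ contain vertices older than $j$. Unless $j$ is the first vertex, one of these components contains the first vertex. A component with no older vertex is the whole exceptional fibre over a point of the newly created $D_j$, so it has determinant $1$. ∎

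Let $o$ be admissible. Let $p,q$ be the numbers $d_k>1$ with $o\to k$, completed by $1$'s if there are fewer than two. Thus $c_o=pq$. For any function $\varphi$ with $\varphi(1)=0$ and any vertex $j$,
$$\sum_{j\to k}\varphi(d_k)=\begin{cases}\varphi(c_j)&\text{if }j\ne o,\\ \varphi(p)+\varphi(q)&\text{if }j=o.\end{cases} \tag{7}$$
We shall use this for $\varphi(d)=1-1/d$ and for $\varphi(d)=d-1$.

To each $j\ne o$ in $I\cup A$ we attach three integers:
$$\ell_j=d_jN_j-c_jN_{j^-},\qquad \sigma_j=N_{j^-}N_j(\theta_j-\theta_{j^-}),\qquad g_j=\gcd(N_{j^-},N_j).$$

**Lemma 4.3.** *Let $o$ be admissible and $j\neq o$.*

(a) *If $j$ is an arrow, $\ell_j=1$. If $j$ is a vertex, $\ell_j=c_j\sum_{j\to k}\ell_k/d_k$. Hence $\ell_j\ge0$, and $\ell_j\ge\ell_k$ when $j\to k$. At the root, $N_o=pq\sum_{o\to k}\ell_k/d_k$.*

(b) *We have $d_j\nu_j-c_j\nu_{j^-}=1$, and $\nu_o=p+q$.*

(c) *We have $N_{j^-}=d_j\sigma_j+\nu_{j^-}\ell_j$ and $N_j=c_j\sigma_j+\nu_j\ell_j$. Moreover $g_j=\gcd(\sigma_j,\ell_j)$.*

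**Proof.** For (a), multiply (6) by $N_j$ and use (1). The same computation applies at the root.

For (b), put $z_j=d_j\nu_j-c_j\nu_{j^-}$ and $z_o=\nu_o$. Multiplying (6) by $\nu_j$ gives, at every vertex,
$$z_j/c_j=2-\delta_j+\sum_{j\to k}z_k/d_k .$$
Arrows have $z_k=1$. Suppose that all successors of $j$ have $z_k=1$. By (7), the right side is then $1/c_j$ for $j\ne o$, and $1/p+1/q$ for $j=o$. This proves (b) by induction towards the root.

By (b), the integral linear map $(N_{j^-},N_j)\mapsto(\sigma_j,\ell_j)$, where $\sigma_j=\nu_jN_{j^-}-\nu_{j^-}N_j$, has determinant $1$. Inverting it gives (c). ∎

**Proposition 4.4.** *There is an admissible rupture vertex $o$ for which $\sigma_j\ge0$ for all $j\ne o$. For this root, $\theta_o=\min_j\theta_j<1$, and $\theta_j\ell_j\le1$ for all $j\ne o$.*

**Proof.** Among the admissible vertices choose $o$ with $\theta_o$ least. By Lemma 4.3(c), the inequality $\sigma_j\ge0$ is equivalent to $\theta_{j^-}\ell_j\le1$, and it implies $\theta_j\ell_j\le1$. Since $\ell_k\le\ell_j$ for $j\to k$, it passes from $j$ to its successors. It is therefore enough to prove it for each successor $k$ of $o$.

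- If $k$ is an arrow, Lemma 4.2 gives $\theta_o\le2/\operatorname{mult}(f)\le1=\theta_k$.
- If $k$ is an admissible vertex, then $\theta_o\le\theta_k$ by the choice of $o$.
- Let $k$ be a vertex which is not admissible. Moving the root to $k$ only reverses the edge $ok$. So $o$ must have two successors other than $k$ with determinants $p,q\ge2$. Then $d_k=1$, and $N_o\ge pq\,\ell_k\ge(p+q)\ell_k=\nu_o\ell_k$.

Thus all $\sigma_j\ge0$, and $\theta_o=\min\theta_j<1$ by (4).

If $\delta_o\le2$, then (2) forces $\delta_o=2$ and $\theta_k=\theta_o<1$ for both neighbours $k$. These are vertices, and they are admissible by the argument of the third case. So either can replace $o$. Continuing in one direction, we reach a rupture vertex. ∎

We fix such a root for the rest of the paper.

**Lemma 4.5.** *For $j\ne o$, we have $\ell_j\ge2$ if and only if $T_j$ contains a rupture vertex.*

**Proof.** Suppose that $T_j$ contains no rupture vertex. By Lemma 4.3(a), $\ell$ is constant along the chain starting at $j$. This chain ends at a vertex without successors, where $\ell=0$, or at an arrow, where $\ell=1$.

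For the converse, we first show by induction that $\ell_k=0$ implies $d_k>c_k\ge1$. Such a $k$ is a vertex. Its successors have $\ell=0$, hence $d>1$, so there is at most one of them. Therefore $b_k\ge2$, and (6) gives $d_k/c_k>1$.

Now let $w\in T_j$ be a rupture vertex. It has two successors $k,k'$ with $d_k=1$, and so $\ell_k\ge1$. Either $\ell_{k'}\ge1$, or $c_w\ge d_{k'}\ge2$. In both cases $\ell_j\ge\ell_w\ge c_w\ell_k+\ell_{k'}\ge2$. ∎

## 5. The largest spectral value

**Theorem 5.1.** *We have $\alpha_\mu=1-\theta_o=1-(p+q)/N_o$, and this value has multiplicity one.*

**Proof.** Let $0<t\le\theta_o$. For $j\in I_t$ put $u_j=\sum_{j\to k}\{tN_k\}$. In Theorem 2.1, assign each edge counted by $e_t$ to its end further from the root (compare [K, Lemma 3.1]). By (1), the sum $\sum_{k\sim j}\{tN_k\}$ is an integer. So a vertex $j\in I_t$ contributes $\lfloor u_j\rfloor$ to $n_t$ if $j\ne o$, and the integer $u_o-1$ if $j=o$.

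Let $j\in I_t$ with $t<\theta_j$, and let $j\to k$. Since $d_ktN_k-t\ell_k=c_ktN_j\in\mathbb Z$, the number $d_k\{tN_k\}-t\ell_k$ is an integer less than $d_k$. Hence
$$\{tN_k\}\le1-\frac1{d_k}+\frac{t\ell_k}{d_k}.$$
Sum over $k$, using (7), Lemma 4.3 and $\theta_j\ell_j\le1$. According as $j\ne o$ or $j=o$, we get
$$u_j\le1-\frac{1-t\ell_j}{c_j}<1\qquad\text{or}\qquad u_o\le2-\frac{\nu_o-tN_o}{pq}<2 .$$
So $n_t=0$ for $t<\theta_o$. For $t=\theta_o$, only the set $M$ of vertices with $\theta_j=t$ contributes. It is a subtree containing $o$, and $M\subset I_t$.

Let $t=\theta_o$ and $j\in M$, and put $a_k=\nu_k-tN_k$. Equation (2) says that $\sum_{k\sim j}(1-a_k)=2$. A neighbour $k\in M$ has $a_k=0$ and $\{tN_k\}=0$. Any other neighbour is a successor of $j$. For it, Lemma 4.3(c) gives $0<a_k=\sigma_k/N_j\le1$, so $\{tN_k\}=1-a_k$. Hence $u_j=2-m_j$, where $m_j$ is the valence of $j$ in the tree $M$, and
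$$n_t=\sum_{j\in M}(2-m_j)-1=1. \qquad ∎$$

## 6. The variance formula and Hertling's inequality

For $j\ne o$ in $I\cup A$, put
$$W_j=\sum_{k\in T_j}(\delta_k-2)N_k,\qquad F_j=\sigma_jW_j+g_j^2-\ell_j .$$
The $F_j$ play the role of the coefficients $F_i$ of the non-degenerate case in [B2, §4].

**Proposition 6.1.** *We have*
$$\mu\alpha_\mu-6S=\sum_{j\ne o}\frac{F_j}{N_{j^-}N_j}.$$

**Proof.** The difference $\theta_k-\theta_o$ is the sum of the increments $\sigma_j/(N_{j^-}N_j)$ along the path from $o$ to $k$. With $\nu_k=N_k\theta_k$ and (3), this gives
$$\sum_{k\in I}(\delta_k-2)\nu_k=(\mu-1)\theta_o+\sum_{j\ne o}\frac{\sigma_jW_j}{N_{j^-}N_j}.$$
Next,
$$\sum_{j\ne o}\frac{\ell_j}{N_{j^-}N_j}=\sum_{j\ne o}\Big(\frac{d_j}{N_{j^-}}-\frac{c_j}{N_j}\Big)=\theta_o+\sum_{j\in I}\frac{\delta_j-2}{N_j}.$$
Indeed, by (7), the coefficient of $1/N_j$ in the middle sum is $\sum_{j\to k}d_k-c_j=\delta_j-2$ at a vertex $j\ne o$. At the root it is $\delta_o-2+p+q$.

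Inserting both identities in Proposition 3.1 gives $\mu-6S=\mu\theta_o+\sum_{j\ne o}F_j/(N_{j^-}N_j)$. Now apply Theorem 5.1. ∎

**Lemma 6.2.** *We have $W_j\ge(\ell_j-1)N_{j^-}/d_j$, with equality if $\ell_j\le1$.*

**Proof.** Both sides vanish for an arrow. For a vertex, induction, (7) and Lemma 4.3(a) give
$$\begin{aligned}W_j=(\delta_j-2)N_j+\sum_{j\to k}W_k&\ge N_j\Big(-1+\sum_{j\to k}\Big(1-\frac1{d_k}+\frac{\ell_k}{d_k}\Big)\Big)\\&=(\ell_j-1)\frac{N_j}{c_j}=(\ell_j-1)\frac{N_{j^-}}{d_j}+\frac{\ell_j(\ell_j-1)}{c_jd_j}.\end{aligned}$$
The last term is non-negative. If $\ell_j\le1$, it vanishes and all successors have $\ell_k\le1$, so equality holds throughout. ∎

**Lemma 6.3.** *We have $F_j=0$ if $\ell_j\le1$, and $F_j>0$ if $\ell_j\ge2$.*

**Proof.** We use Lemmas 6.2 and 4.3(c), and the fact that $\sigma_j$ is a non-negative integer.

- If $\ell_j=0$, then $g_j=\sigma_j=N_{j^-}/d_j=-W_j$, so $F_j=0$.
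- If $\ell_j=1$, then $W_j=0$ and $g_j=1$, so $F_j=0$.
- If $\ell_j\ge2$ and $\sigma_j=0$, then $g_j=\ell_j$, so $F_j=\ell_j^2-\ell_j>0$.
- If $\ell_j\ge2$ and $\sigma_j\ge1$, then $N_{j^-}>d_j$. So $W_j>\ell_j-1$, and $F_j>g_j^2-1\ge0$. ∎

The inequality $6S\le\mu\alpha_\mu$ is now proved. It remains to group the terms as in [B2].

The minimal Eisenbud–Neumann diagram of $f$ is obtained by suppressing the vertices of valence two. Let $\mathrm{Ed}$ be the set of its edges joining two rupture vertices. The edge determinant $\Delta_e>0$ of $e\in\mathrm{Ed}$ equals $\det(-D_k\cdot D_l)$, taken over the vertices suppressed on $e$ [EN, Ch. V].

**Theorem 6.4** (Brélivet). *We have*
$$6S-\mu\alpha_\mu=-\sum_{e\in\mathrm{Ed}}E_e\Delta_e$$
*with positive rational numbers $E_e$. If $e$ joins $v$ to $w$, and $v$ is the end nearer to $o$, one can take*
$$E_e=\frac{\sigma_wW_w+g_w^2-\ell_w}{N_vN_w}.$$

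**Proof.** The root is a rupture vertex. So by Lemmas 4.5 and 6.3, $F_j$ is positive when the edge $j^-j$ lies on some $e\in\mathrm{Ed}$, and zero otherwise.

Number the vertices on such an $e$ as $v=0,1,\dots,m=w$. For $1\le h\le m$, the numbers $W_h$, $\ell_h$ and $\sigma_h$ do not depend on $h$. This follows from the definition of $W_h$, from Lemma 4.3(a) and from (2), respectively. Hence $F_h=F_w$.

Put $r_0=0$, $r_1=1$ and $r_{h+1}=b_hr_h-r_{h-1}$, so that $r_m=\Delta_e$. By (1), the $N_h$ satisfy the same recursion, so $r_hN_{h-1}-r_{h-1}N_h=N_v$ for $1\le h\le m$. Therefore
$$\sum_{h=1}^m\frac1{N_{h-1}N_h}=\frac1{N_v}\sum_{h=1}^m\Big(\frac{r_h}{N_h}-\frac{r_{h-1}}{N_{h-1}}\Big)=\frac{\Delta_e}{N_vN_w}.$$
The theorem follows from Proposition 6.1. ∎

**Corollary 6.5** (Brélivet). *Conjecture 1.1 holds for every isolated plane curve singularity $f$. Equality holds if and only if $f$ is semi-quasi-homogeneous. This means that, in suitable coordinates, $f$ is a quasi-homogeneous polynomial with an isolated singularity plus terms of higher weighted degree.*

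**Proof.** By Theorem 6.4, the inequality holds, with equality exactly when $o$ is the only rupture vertex. We recall why this condition characterizes semi-quasi-homogeneous germs.

Suppose that $o$ is the only rupture vertex. Then $D_o$ is the only $(-1)$-curve. So it was created last, and it meets at most two other exceptional curves. Hence $D$ is a chain. An arrow not attached to $o$ is attached to an end of this chain, and is the only arrow there.

Prolong the chain at each end by a smooth transverse germ. Take the branch of $C$ if there is such an arrow, and a germ disjoint from $C$ otherwise. Undoing the blow-ups contracts, at each step, an interior curve of the prolonged chain. The two germs therefore descend to smooth transverse curves, which we take as coordinate axes. Every centre of blow-up is a crossing point of the chain, so $\pi$ is toric in these coordinates.

Let $(w_1,w_2)$ be the primitive weight vector of $D_o$. Then $f=x^ay^bh$ with $a,b\in\{0,1\}$, where the strict transform of $h$ meets $D$ only in the open orbit of $D_o$, and does so transversally. Up to a constant, the initial form of $f$ is thus
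$$x^ay^b\prod_i(y^{w_1}-\lambda_ix^{w_2}), \tag{8}$$
with distinct $\lambda_i\ne0$. This polynomial is reduced, so its singularity is isolated.

Conversely, a reduced initial form has the shape (8). The initial form of a branch is a power of one irreducible polynomial, so the factors of (8) correspond to the branches of $f$. Take the branches with initial form $x$ or $y$, if any, as axes. A regular subdivision of the quadrant containing the ray $(w_1,w_2)$ then gives an embedded resolution with at most one rupture vertex. Passing to the minimal resolution increases no valence. ∎

**Example 6.6.** The germ $(y^2-x^3)^2-4x^5y-x^7$ has $\mu=16$. Its two rupture vertices are adjacent, with $(N_o,\nu_o)=(12,5)$ and $(N_w,\nu_w)=(26,11)$. Here $\sigma_w=\ell_w=g_w=2$ and $W_w=13$, so Theorem 6.4 gives $\mu\alpha_\mu-6S=28/(12\cdot26)=7/78$. The positive spectral values are $\frac1{12},\frac7{12}$ and $\frac1{26},\frac3{26},\dots,\frac{11}{26}$. They give $\mu\alpha_\mu=728/78$ and $6S=721/78$, in agreement.
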